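\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\1}{{\mathbf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RP}{{{\mathbb R}_+}}
\newcommand{\X}{{\mathbb X}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{{\mathbb P}}
\DeclareMathOperator{\cosec}{cosec}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,{\mathrm d}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bmu}{\bar\mu}

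\begin{document}

\title{Lamperti's problem for arbitrary increment tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify Markov chains on $\RP$ with asymptotically zero drift whose increments are governed by an arbitrary integrable tail. We assume neither regular variation nor any moment above the first, and the jumps may be heavy in both directions. If $W$ is the scale function of the tail, then the critical drift is $1/W$ for transience and $-1/W$ for positive recurrence. Beyond either threshold, an integral test on the jumps that oppose the drift decides the type. Lamperti's thresholds $\pm s^2/(2x)$, and the threshold of Georgiou, Menshikov, Petritis and Wade for power tails, are special cases. For any zero-mean random walk perturbed by a drift, we give the thresholds in terms of ladder heights and show that the boundary cases are null recurrent. Under additional regularity we give a necessary and sufficient condition for transience for drifts of order $1/W$, which may approach the threshold or oscillate across it.
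\end{abstract}

\section{Introduction}
\label{sec:intro}

A Markov chain on $\RP$ whose mean increment $\mu(x)$ at $x$ tends to zero can be transient, null recurrent or positive recurrent, and \emph{Lamperti's problem} is to say which. Suppose that the second moment of the increments tends to $s^2$, and that a higher moment is bounded. Lamperti~\cite{lamp1,lamp3} showed that the three phases are then separated by
\begin{equation}\label{eq:lamperti}
\mu(x)=\pm\frac{s^2}{2x};
\end{equation}
see~\cite{mai,mpw,dkw} for refinements. Georgiou, Menshikov, Petritis and Wade~\cite{gmpw} considered infinite variance. They suppose that the positive jumps have tail asymptotic to $cy^{-\alpha}$, where $\alpha\in(1,2)$, and that the negative jumps have a bounded moment of order greater than $\alpha$. Their main result, \cite[Theorem~2.1]{gmpw}, places the transition from recurrence to transience at
\begin{equation}\label{eq:gmpw}
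\mu(x)=c\pi|\cosec(\pi\alpha)|\,x^{1-\alpha}.
\end{equation}

We show that~\eqref{eq:lamperti} and~\eqref{eq:gmpw} are instances of one formula, valid for \emph{every} integrable tail. Let $T$ be the asymptotic tail of the absolute value of the increments, and define $W$ by
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-\lambda x}W(x)\ud x=\Big(\lambda\int_0^\infty(1-e^{-\lambda y})T(y)\ud y\Big)^{-1},\qquad\lambda>0.
\end{equation}
Then the thresholds are
\[
\mu(x)=\pm\frac1{W(x)}.
\]
Between them the chain is null recurrent. Above the upper one it is transient, and below the lower one it is positive recurrent, unless large jumps against the drift are too frequent. An integral test says when that happens (Theorem~\ref{thm:main}). The increments need not be in any domain of attraction, so in general there is no scaling limit, and power functions cannot serve as Lyapunov functions. We obtain a replacement for $\log x$ from the Green function of an auxiliary decreasing Markov chain.

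Two further theorems concern the thresholds themselves. Theorem~\ref{thm:ladder} treats an arbitrary zero-mean random walk perturbed by a drift, and includes both boundary cases. Theorem~\ref{thm:exact} is an exact test for transience when $\mu W$ is bounded, under regularity and rate assumptions. In particular, given polynomial rates of convergence, it decides the case of equality in~\eqref{eq:gmpw}, which is not covered by~\cite{gmpw}.

There are two other related lines of work. Sandri\'c~\cite{sandric} gives criteria for stable-like chains on $\R$, and Bertoin and Kortchemski~\cite{bk} study chains with a self-similar scaling limit; both rely on power laws or regular variation. The second line concerns storage and risk processes, which jump in one direction and move deterministically in the other. Harrison and Resnick~\cite{hr} and Brockwell, Resnick and Tweedie~\cite{brt} classify such processes through series of iterated kernels, and Yamazato~\cite{yam} gives explicit sufficient conditions, including one of Bessel type. Czarna et al.~\cite{cpry} solve exit problems for one-sided L\'evy processes with level-dependent drift by Volterra equations built from scale functions. Our equation~\eqref{eq:volterra} is of that kind. The exact identities in these papers depend on the jumps being one-sided, and are not available for the chains considered here.

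The results are stated in Section~\ref{sec:results}. Section~\ref{sec:criteria} gives semimartingale criteria and deals with large jumps, Section~\ref{sec:lyapunov} constructs the Lyapunov functions, and Section~\ref{sec:proofs} completes the proofs. The Appendix establishes the properties of $W$ that we use.

\section{Main results}
\label{sec:results}

\subsection{Notation}

Write $x_\pm=\max(\pm x,0)$. Let $\Xi=(\xi_n,n\ge0)$ be a time-homogeneous Markov chain on an unbounded Borel set $\X\subseteq\RP$, given by
\[
\xi_{n+1}=(\xi_n+\theta_{n+1})_+,
\]
where the law of $\theta_{n+1}$ given the past depends only on $\xi_n$. Every chain on $\RP$ has this form, with $\theta_{n+1}$ its increment; the truncation also allows $\theta_{n+1}$ to be unbounded below. We write $\Pr_x,\Exp_x$ when $\xi_0=x$, and $\theta=\theta_1$. Suppose that $\Exp_x|\theta|<\infty$ for $x\ge x_0$, and set
\[
\mu(x)=\Exp_x\theta,\quad T_x^\pm(y)=\Pr_x[\theta_\pm>y],\quad T_x=T_x^++T_x^-,\quad T_\pm(y)=\sup_{x\ge x_0}T_x^\pm(y).
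\]
Let $\tau_a=\min\{n\ge0:\xi_n\le a\}$. As in~\cite{gmpw}, $\Xi$ is \emph{transient} if $\xi_n\to\infty$ a.s., and \emph{recurrent} if $\liminf\xi_n$ is a.s.\ bounded by a constant. A recurrent chain is \emph{positive recurrent} if $\Exp_x\tau_a<\infty$, and \emph{null recurrent} if $\Exp_x\tau_a=\infty$, in each case for all large $a$ and all $x>a$.

Fix a \emph{reference tail}, that is, a non-increasing $T:(0,\infty)\to\RP$ with $0<\int_0^\infty T<\infty$. Put
\[
H(y)=\int_y^\infty T(z)\ud z,\qquad m(y)=\int_0^yH(z)\ud z=\int_0^\infty(y\wedge z)T(z)\ud z,
\]
and define $H_x,m_x$ from $T_x$ in the same way. Let $S_n$ be a random walk with $S_0=0$ and step density $T/H(0)$. The function in~\eqref{eq:laplace} is
\begin{equation}\label{eq:W}
W(x)=\frac1{H(0)}\sum_{n\ge0}\Pr[S_n\le x].
\end{equation}

Positive constants $c,C$ in estimates may vary between occurrences. We write $f\asymp g$ if $cg\le f\le Cg$ for large arguments. A non-decreasing $v:\RP\to(0,\infty)$ is \emph{admissible} if $v(2x)\le Cv(x)$ and $v(x)\le CW(x)$ for all $x$. For example, $W$ is admissible. Set
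\[
I_\pm(v)=\int_1^\infty v(y)T_\pm(y)\ud y.
\]

\subsection{Walks with general tails}

We use the following assumptions.
\begin{description}
\item[(N)] From every initial state, $\limsup_{n\to\infty}\xi_n=\infty$ a.s.
\item[(M)] We have $m_x(y)/m(y)\to1$ as $x\wedge y\to\infty$.
\item[(T)] For each sign separately, either $I_\pm(W)<\infty$, or there is $C\ge1$ such that $T_\pm(Cy)\le CT_x^\pm(y)$ for all $x\ge x_0$ and $y\ge C$.
\end{description}
Assumption (N) is the usual non-confinement condition, and (M) replaces convergence of the second moment. Assumption (T) says that each one-sided tail is either light or of the same order for all $x$. Neither (M) nor (T) restricts the shape of $T$.

\begin{theorem}\label{thm:main}
Suppose that \emph{(N)}, \emph{(M)} and \emph{(T)} hold.
\begin{enumerate}[(i)]
\item If $\limsup_{x\to\infty}\mu(x)W(x)<1$, then $\Xi$ is recurrent.
\item Let $\liminf_{x\to\infty}\mu(x)W(x)>1$. If $I_-(W)<\infty$, then $\Xi$ is transient. If $\mu\asymp1/v$ for an admissible $v$, then $\Xi$ is transient when $I_-(v)<\infty$ and recurrent when $I_-(v)=\infty$.
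\item If $\liminf_{x\to\infty}\mu(x)W(x)>-1$, then $\Exp_x\tau_a=\infty$ for all large $a$ and all $x>a$.
\item Let $\limsup_{x\to\infty}\mu(x)W(x)<-1$. If $I_+(W)<\infty$, then $\Xi$ is positive recurrent. If $-\mu\asymp1/v$ for an admissible $v$, then $\Xi$ is positive recurrent when $I_+(v)<\infty$ and null recurrent when $I_+(v)=\infty$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) If $m$ is regularly varying of index $2-\alpha$, where $\alpha\in[1,2]$, then~\eqref{eq:laplace} and Karamata's Tauberian theorem give
\[
\frac1{W(x)}\sim\Gamma(\alpha)\Gamma(3-\alpha)\frac{m(x)}x.
\]
For finite variance, $m(x)\to s^2/2$ and we recover~\eqref{eq:lamperti}. For $T(y)\sim cy^{-\alpha}$ with $\alpha\in(1,2)$, the reflection formula gives~\eqref{eq:gmpw}. For $T(y)\sim cy^{-2}$ the threshold is $cx^{-1}\log x$. For $T(y)\sim y^{-1}(\log y)^{-p}$ with $p>1$, it is $(\log x)^{1-p}/(p-1)$.

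(ii) The tail hypothesis of~\cite[Theorem~2.1(i)]{gmpw} implies (M), the second alternative of (T) for positive jumps, and $I_-(W)<\infty$. So parts (i) and (ii) contain that result. Under the same hypothesis, part (iv) sharpens the sufficient condition for positive recurrence in~\cite[Theorem~2.1(ii)]{gmpw}. For example, the drift $-x^{1-\alpha}(\log x)^p$, $p>0$, gives positive recurrence exactly when $p>1$.
\end{remarks}

\subsection{Perturbed random walks}

Let $\eta,\eta_1,\eta_2,\ldots$ be i.i.d.\ and non-degenerate, with mean zero. We call $\Xi$ a \emph{perturbed random walk} if
\[
\xi_{n+1}=(\xi_n+\mu(\xi_n)+\eta_{n+1})_+,
\]
where $\mu$ is bounded and measurable and $\mu(x)\to0$. Taking $T(y)=\Pr[|\eta|>y]$, we have $|m_x(y)-m(y)|\le|\mu(x)|(\Exp|\eta|+|\mu(x)|)$, so (M) holds. The second alternative of (T) holds because $\mu$ is bounded. Thus, under (N), Theorem~\ref{thm:main} applies \emph{whatever the law of $\eta$}.

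For these chains a different normalization of the drift lets us include the boundary cases. Consider the random walk with steps $\pm\eta_n$. Let $U_\pm(x)$ be the mean number of its strict ascending ladder heights in $[0,x]$, counting the initial height $0$. Let $Z_\pm$ be its first weak ascending ladder height, and put $\ell_\pm=\Exp Z_\pm\in(0,\infty]$.

\begin{theorem}\label{thm:ladder}
Let $\Xi$ be a perturbed random walk satisfying \emph{(N)}, and let $b\in(0,\infty)$. Each inequality for $\mu$ below is required only for large $x$.
\begin{enumerate}[(i)]
\item If $\mu\le b/U_+$ and $b\le\ell_-$, then $\Xi$ is recurrent. If $\mu\ge b/U_+$ and $b>\ell_-$, then $\Xi$ is transient.
\item If $\mu\ge-b/U_-$ and $b\le\ell_+$, then $\Exp_x\tau_a=\infty$ for all large $a$ and all $x>a$. If $\mu\le-b/U_-$ and $b>\ell_+$, then $\Xi$ is positive recurrent.
\end{enumerate}
\end{theorem}

\begin{remark}
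So, for every law of $\eta$, the drift $b/U_+$ gives transience if and only if $b>\ell_-$, and the drift $-b/U_-$ gives positive recurrence if and only if $b>\ell_+$. The condition $I_\pm(W)<\infty$ in Theorem~\ref{thm:main} is a form of Chow's criterion~\cite{chow} for $\ell_\pm<\infty$; we do not use this.
\end{remark}

\subsection{An exact test in the critical regime}
\label{sec:exact}

We return to general chains and consider drifts for which $\mu W$ may tend to $1$ or oscillate across $1$. Here we assume more.
\begin{description}
\item[(F)] We have $\limsup_{x\to\infty}xH(x)/m(x)<1$.
\item[(M$^+$)] For some $\delta\in(0,1)$, we have $m_x(y)/m(y)=1+O((x\wedge y)^{-\delta})$ as $x\wedge y\to\infty$, and $W(y)T_-(y)=O(y^{-1-\delta})$ as $y\to\infty$.
\end{description}
Assumption (F) holds if $m$ is regularly varying of index less than $1$, but it does not require regular variation.

Fix $x_*\ge1$ and a non-increasing $\bmu:[x_*,\infty)\to(0,H(0))$ such that $\bmu W$ is bounded and $x^N\bmu(x)$ is non-decreasing for some $N$. Let $k$ be the unique locally bounded solution of
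\begin{equation}\label{eq:volterra}
k(x)=1\quad(0\le x\le x_*),\qquad k(x)=\bmu(x)\int_{[0,x]}k(x-y)W(\mathrm dy)\quad(x>x_*),
\end{equation}
and put $K(x)=\int_0^xk$.

\begin{theorem}\label{thm:exact}
Suppose that \emph{(N)}, \emph{(F)} and \emph{(M$^+$)} hold.
\begin{enumerate}[(i)]
\item If $\mu(x)\le\bmu(x)+O(x^{-\delta}/W(x))$ and $\int_1^\infty\mathrm dx/K(x)=\infty$, then $\Xi$ is recurrent.
\item If $\mu(x)\ge\bmu(x)-O(x^{-\delta}/W(x))$ and $\int_1^\infty\mathrm dx/K(x)<\infty$, then $\Xi$ is transient, provided that
\begin{equation}\label{eq:extra}
K(x)W(x)T_-(x)=O(x^{-\delta}).
\end{equation}
\end{enumerate}
After decreasing $\delta$, condition~\eqref{eq:extra} is automatic if $\limsup_{x\to\infty}\bmu(x)W(x)\le1$, or if $T_-$ decays faster than every power.
\end{theorem}

For Brownian motion, $W(x)=2x/s^2$ and~\eqref{eq:volterra} reads $K'=2\bmu K/s^2$. The theorem is therefore the analogue of the scale-function test for diffusions.

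Near the threshold the test can be made explicit. Let $Y_x\in[0,x]$ have the law
\begin{equation}\label{eq:Y}
\Pr[Y_x\ge y]=W(x-y)/W(x),\qquad0\le y\le x.
\end{equation}
Let $\Lambda(x)$ be the mean number of steps that the Markov chain $x\mapsto Y_x$ takes to get from $x$ to $[0,1]$. This function depends only on $T$.

\begin{corollary}\label{cor:explicit}
Suppose that \emph{(N)} holds, and let $p\in(1,2]$.
\begin{enumerate}[(i)]
\item Assume \emph{(F)} and \emph{(M$^+$)}. Let $\mu(x)=\bmu(x)+O(x^{-\delta}/W(x))$, with $\bmu$ as above, and write $\bmu W=1+\nu$. Suppose that $\nu(x)^2+\sup_{x\le y\le2x}|\nu(y)-\nu(x)|=O((\log x)^{-p})$. Then $\Xi$ is transient if
\begin{equation}\label{eq:test}
\int^\infty\exp\Big(-\int^x\nu(y)\Lambda(\mathrm dy)\Big)\frac{\mathrm dx}x<\infty,
\end{equation}
and recurrent otherwise.
\item Let $\alpha\in(1,2)$, $\alpha'>\alpha$ and $c,\delta>0$. Suppose that $T_x^+(y)=cy^{-\alpha}(1+O(y^{-\delta}))$ and $\Exp_x[\theta_-^{\alpha'}]=O(1)$, uniformly in $x\ge x_0$. Let
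\[
\mu(x)=c\pi|\cosec(\pi\alpha)|\,x^{1-\alpha}\big(1+\nu(x)+O(x^{-\delta})\big),
\]
where $\nu$ is $C^1$ and $\nu(x)^2+x|\nu'(x)|=O((\log x)^{-p})$. Then the test~\eqref{eq:test} applies with $\Lambda(\mathrm dy)$ replaced by $\mathrm dy/(\lambda_\alpha y)$, where
\[
\lambda_\alpha=\int_0^1\frac{1-(1-u)^{\alpha-1}}u\ud u=\frac{\Gamma'(\alpha)}{\Gamma(\alpha)}-\Gamma'(1).
\]
In particular, $\nu(x)=b/\log x$ gives transience if and only if $b>\lambda_\alpha$.
\end{enumerate}
\end{corollary}

\subsection{An example and an open problem}

One would like a single test, in terms of $W$ and $\mu$, that covers every drift. There is none, even for bounded jumps, and boundedness of $\bmu W$ cannot be dropped from Theorem~\ref{thm:exact}.

To see this, let $\bmu:\RP\to(0,\frac14]$ be non-increasing. For $i\in\{1,2\}$ take the chain on $\{0,i,2i,\ldots\}$ with $\Pr_x[\theta=\pm i]=(1\pm i\bmu(x))/(2i^2)$, and $\theta=0$ otherwise. Both chains have drift $\bmu$, and satisfy (N), (F) and (M$^+$) with $T=\1_{(0,1)}$. By the birth-and-death criterion, chain $i$ is transient if and only if $\int_0^\infty e^{-\Omega_i}<\infty$, where $\Omega_i(x)=(2/i)\int_0^x\artanh(i\bmu)$.

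Start from $s_1=0$ and $b_1=\frac14$. Let $\bmu=b_j$ on $[s_j,t_j]$, where $t_j\ge s_j+1/b_j$ is so large that
\[
\Omega_2(t_j)-\Omega_1(t_j)\ge j,\qquad t_j^2e^{-\Omega_1(t_j)}\le b_j.
\]
Then let $\bmu(x)=b_jt_j^2/x^2$ up to the first point $s_{j+1}$ at which $\bmu=e^{-\Omega_1}$, and put $b_{j+1}=\bmu(s_{j+1})$. Since $2\bmu\le\Omega_1'\le3\bmu$, for $j\ge2$ we have $e^{-3}\le\int_{s_j}^{t_j}e^{-\Omega_1}\le\frac12$. Splitting at $t_j^2$ gives
\[
\int_{t_j}^{s_{j+1}}e^{-\Omega_1}\le t_j^2e^{-\Omega_1(t_j)}+e\,s_{j+1}b_{j+1}\le1+e\,t_je^{-\Omega_1(t_j)/2}\le1+e.
\]
As $\Omega_2-\Omega_1\ge j$ beyond $t_j$, the first chain is recurrent and the second is transient.

For chains that are not perturbed random walks, we have not obtained an exact test at the lower threshold, or at the upper threshold when (F) fails.

\begin{problem}
Find counterparts of Theorem~\ref{thm:exact} in these two cases.
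\end{problem}

\section{Semimartingale criteria and large jumps}
\label{sec:criteria}

Write $Df(x)=\Exp_xf(\xi_1)-f(x)$. The following criteria are standard; see~\cite{mpw}.

\begin{lemma}\label{lem:criteria}
Assume \emph{(N)}. Let $f:\RP\to\RP$ be non-decreasing, and strictly increasing for large $x$. Each inequality for $Df$ below is required only for large $x$.
\begin{enumerate}[(i)]
\item If $Df\le0$ and $f(x)\to\infty$, then $\Xi$ is recurrent.
\item If $Df\le-c$, then $\Xi$ is positive recurrent.
\item If $Df\ge0$, $a$ is large, and $f(x)\le C\Exp_x\tau_a$ for all $x>a$, then $\Exp_x\tau_a=\infty$ for all $x>a$.
\item If $\lim_{a\to\infty}\limsup_{x\to\infty}\Pr_x[\tau_a<\infty]=0$, then $\Xi$ is transient. This applies if $f$ is bounded and $Df\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the supermartingale $f(\xi_{n\wedge\tau_a})$ converges, so (N) forces $\tau_a<\infty$ a.s.\ from every state. In (ii), $\Exp_x\tau_a\le f(x)/c$. In (iii), if $\Exp_x\tau_a<\infty$, then
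\[
f(x)\le\Exp_xf(\xi_{n\wedge\tau_a})\le f(a)+C\Exp_x(\tau_a-n)_+\to f(a),
\]
a contradiction. In (iv), (N) and the strong Markov property give $\Pr[\liminf\xi_n<a]\le\limsup_x\Pr_x[\tau_a<\infty]$; now let $a\to\infty$. For bounded $f$ with $Df\ge0$, optional stopping gives $\Pr_x[\tau_a<\infty]\le(f(\infty)-f(x))/(f(\infty)-f(a))$.
\end{proof}

We will use the following facts throughout. By definition,
\[
m(ux)\le(1\vee u)m(x),\qquad xH(x)\le m(x),\qquad x^2T(x)\le2m(x),
\]
and the same bounds hold for each triple $m_z,H_z,T_z$. By Lemma~\ref{lem:W}, $W$ is log-concave on $\RP$, and for $x>0$,
\begin{equation}\label{eq:Wfacts}
W(2x)\le2W(x),\quad W'(x)\le\frac{2W(x)}x,\quad\frac x{m(x)}\le W(x)\le\frac{2x}{m(x)},\quad H(x)W(x)\le1.
\end{equation}
Under (M), fix $x_1\ge x_0\vee1$ such that $m_x(y)\le2m(y)$ for $x,y\ge x_1$.

Let $g\ge0$ be locally bounded and vanish on $(-\infty,0)$, and let $f(x)=\int_0^xg$. Whenever $\Exp_xf(\xi_1)<\infty$, Fubini's theorem gives
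\begin{equation}\label{eq:increment}
Df(x)=\mu(x)g(x)+\int_0^\infty(g(x+y)-g(x))T_x^+(y)\ud y+\int_0^\infty(g(x)-g(x-y))T_x^-(y)\ud y.
\end{equation}

The next lemma gives the divergent halves of the integral tests in Theorem~\ref{thm:main}. Part (ii) uses a single big jump, as in~\cite[Lemma~5.1]{gmpw}.

\begin{lemma}\label{lem:jumps}
Assume \emph{(M)} and \emph{(T)}, and let $v$ be admissible.
\begin{enumerate}[(i)]
\item If $\mu\le C/v$ for large $x$, and $I_-(v)=\infty$, then $\Xi$ is recurrent.
\item If $\mu\ge-C/v$ for large $x$, then for each large $a$ we have $\Exp_x\tau_a\ge cxv(x)$ for all $x>a$. If also $I_+(v)=\infty$, then $\Exp_x\tau_a=\infty$ for all $x>a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $v\le CW$, the condition $I_\pm(v)=\infty$ puts us in the second alternative of (T) for that sign. Let $\omega$ be smooth and non-decreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put $f_r(x)=\omega(x/r)$. Then $0\le f_r'\le(C/r)\1_{[r/2,r]}$, and~\eqref{eq:increment} gives
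\begin{equation}\label{eq:bump}
|Df_r(x)-\mu(x)f_r'(x)|\le\frac{Cm_x(r)}{r^2}\le\frac C{rv(r)},\qquad x,r\ge x_1.
\end{equation}

(i) Fix a large $a$, and suppose that $\Pr_x[\tau_a=\infty]>0$ for some $x>a$. Let $\sigma_r=\min\{n:\xi_n\ge r\}$. By~\eqref{eq:bump}, $Df_r\le C/(rv(r))$ above $a$. Hence $\Pr_x[\sigma_r\le n\wedge\tau_a]\le Cn/(rv(r))$ for $r\ge2x$. Taking $n$ to be a small multiple of $rv(r)$, we get $\Exp_x[\sigma_r\wedge\tau_a]\ge crv(r)$ for all $r\ge2^{j_0}$, say.

From $z>a$ the chain jumps to $0$ with probability at least $T_z^-(z)\ge p(z):=C^{-1}T_-(Cz)$, and $p(z)$ decreases to $0$. Therefore
\begin{align*}
1\ge\Exp_x\sum_{n<\tau_a}p(\xi_n)&\ge\sum_{j\ge j_0}\big(p(2^j)-p(2^{j+1})\big)\Exp_x[\sigma_{2^j}\wedge\tau_a]\\
&\ge c\sum_{j\ge j_0}\big(p(2^j)-p(2^{j+1})\big)\sum_{i=j_0}^j2^iv(2^i)=c\sum_{i\ge j_0}2^iv(2^i)p(2^i).
\end{align*}
The last series diverges because $I_-(v)=\infty$. This contradiction shows that $\tau_a<\infty$ a.s.\ from every state.

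(ii) Now $Df_r\ge-C/(rv(r))$ above $a$. Taking $r=x\ge2a$ gives
\[
\Pr_x[\tau_a>n]\ge\Exp_xf_x(\xi_{n\wedge\tau_a})\ge1-\frac{Cn}{xv(x)}.
\]
This proves the first claim, which is trivial for $a<x<2a$. If $I_+(v)=\infty$, then $\int vT_x^+=\infty$ by (T). So $\Exp_x\tau_a\ge c\Exp_x[\xi_1v(\xi_1);\xi_1>a]=\infty$.
\end{proof}

\section{Lyapunov function calculations}
\label{sec:lyapunov}

\subsection{Preliminaries}

Define
\begin{gather*}
\cA g(x)=\int_0^\infty(g(x)-g(x+y))T(y)\ud y,\qquad\cB g(x)=\int_0^\infty(g(x)-g(x-y))T(y)\ud y,\\
\cG h(x)=\int_{[0,\infty)}h(x+y)W(\mathrm dy),\qquad\Delta_yg(x)=g(x+y)+g(x-y)-2g(x).
\end{gather*}
Let $\cA_x,\cB_x$ be the operators obtained by replacing $T$ with $T_x$. We can rewrite~\eqref{eq:increment} in two ways:
\begin{align}
Df(x)&=\mu(x)g(x)-\cA_xg(x)-\int_0^\infty\Delta_yg(x)T_x^-(y)\ud y,\label{eq:up}\\
Df(x)&=\mu(x)g(x)+\cB_xg(x)+\int_0^\infty\Delta_yg(x)T_x^+(y)\ud y.\label{eq:down}
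\end{align}
The first treats every jump as positive, and the second treats every jump as negative. In each case the error is a second difference. To control it we use, under (M),
\begin{equation}\label{eq:small}
x^{-2}\int_0^{ux}y^2T_x(y)\ud y\le\frac{um_x(x)}x\le\frac{4u}{W(x)},\qquad0<u\le1,\ x\ge x_1.
\end{equation}

Since $\cA g(x)=H(0)(g(x)-\Exp g(x+S_1))$, formula~\eqref{eq:W} gives $\cA\cG h=h$ whenever $h\ge0$ and $\cG h$ is finite. Suppose that $g$ is bounded, and that both $g$ and $\cA g$ are non-increasing on $[x,\infty)$. Dynkin's formula at the first time that $S_n>t$ gives
\begin{equation}\label{eq:dynkin}
g(x)-g(x+t)\le\int_{[0,t]}\cA g(x+y)W(\mathrm dy)\le W(t)\cA g(x).
\end{equation}
If $g$ is $C^2$ and $g'(\infty)=0$, then $g(x)-g(x+z)=\int_0^\infty(y\wedge z)g''(x+y)\ud y$. So, subject to absolute convergence,
\begin{equation}\label{eq:compare}
\cA_xg(x)-\cA g(x)=\int_0^\infty g''(x+y)(m_x(y)-m(y))\ud y.
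\end{equation}
Finally, writing $g_\gamma(x)=x^{-\gamma}g(x)$, we have
\begin{equation}\label{eq:product}
\cA g_\gamma(x)=x^{-\gamma}\cA g(x)+\int_0^\infty g(x+y)\big(x^{-\gamma}-(x+y)^{-\gamma}\big)T(y)\ud y.
\end{equation}

\subsection{Lyapunov function at the upper threshold}

The next lemma is the main step. A primitive of $\phi$ will play the part of $\log x$.

\begin{lemma}\label{lem:key}
For every reference tail and every $\eps>0$ there is a convex, non-increasing $C^2$ function $\phi$ on $(0,\infty)$ such that, for all $x>0$,
\[
\frac cx\le\phi(x)\le\frac Cx,\qquad x|\phi'(x)|+x^2|\phi''(x)|\le C\phi(x),\qquad\Big|\frac{W(x)\cA\phi(x)}{\phi(x)}-1\Big|\le\eps.
\]
The constants may depend on $\eps$.
\end{lemma}
\begin{proof}
By~\eqref{eq:Wfacts}, $W(z-x)/W(z)\ge(1-x/z)^2$ for $x<z$. So the variable in~\eqref{eq:Y} satisfies
\begin{equation}\label{eq:Ytail}
\Pr[Y_z\le x]\le2x/z,\qquad x,z>0.
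\end{equation}
Fix $s\in(1,2)$. Let $X_j$ be the Markov chain that moves from $z$ to $Y_{z/s}$, where $X_0$ has density $p_R(x)=R^{-1}e^{-x/R}$. By Fubini's theorem, one step of this chain takes a density $p$ to the density
\[
\cS p=\cG\big(s\,p(s\,\cdot)/W\big).
\]
The function $1/W$ is non-increasing and log-convex. Products, sums and mixtures of such functions are of the same kind. Hence the Green density $\psi_R=\sum_{j\ge0}\cS^jp_R$ is non-increasing and log-convex.

Since $X_{j+1}\le X_j/s$, the chain visits $(x/s,x]$ at most once. Thus $\psi_R(x)\le A/x$, where $A=s/(s-1)$. If $X_0>x$, the chain crosses level $x$ exactly once. So~\eqref{eq:Ytail} gives, with $L=8A$,
\[
e^{-x/R}=\int_x^\infty\psi_R(z)\Pr[Y_{z/s}\le x]\ud z\le4x\int_x^\infty\psi_R(z)\frac{\mathrm dz}z\le4x\psi_R(x)\log L+\frac12.
\]
Along a sequence $R\to\infty$, the functions $\psi_R$ therefore converge locally uniformly to a non-increasing, log-convex $\psi$ with $c/x\le\psi(x)\le A/x$. We have $\int(x+y)^{-1}W(x+y)^{-1}W(\mathrm dy)<\infty$ by~\eqref{eq:Wfacts}. Dominated convergence in $\psi_R=p_R+\cS\psi_R$ now gives $\psi=\cS\psi$, and hence
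\begin{equation}\label{eq:dilated}
W(x)\cA\psi(x)=s\psi(sx).
\end{equation}

We claim that $s\psi(sx)/\psi(x)\to1$ as $s\downarrow1$, uniformly in $x$, although $\psi$ depends on $s$. The ratio is at most $s$. For a lower bound put $M(x)=-x\psi'(2x)/\psi(2x)\ge0$, using the right derivative. By log-convexity, $\psi(x+y)\le\psi(x)e^{-M(x)y/x}$ for $0\le y\le x$. By~\eqref{eq:dynkin} and~\eqref{eq:dilated}, $\psi(x)\le s\psi(sx)+\psi(2x)$. Therefore
\[
1\le se^{-(s-1)M(x)}+e^{-M(x)},
\]
which forces $(s-1)\sup_xM(x)\to0$ as $s\downarrow1$. Log-convexity also gives $\psi(sx)/\psi(x)\ge e^{-2(s-1)M(x/2)}$, and the claim follows. Fix $s$ so that $|W\cA\psi/\psi-1|\le\eps/2$.

It remains to smooth $\psi$. For $r\ge1$, monotonicity and convexity give
\[
(\cA\psi)(rx)\le\cA[\psi(r\,\cdot)](x)\le r(\cA\psi)(rx),
\]
while $W(x)\le W(rx)\le r^2W(x)$. So we may take $\phi(x)=\int\psi(rx)\chi(r)\ud r$, where $\chi$ is a smooth probability density supported in $[1,\infty)$ and sufficiently close to $1$. The derivative bounds follow by differentiating $\phi(x)=x^{-1}\int\psi(z)\chi(z/x)\ud z$.
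\end{proof}

\begin{lemma}\label{lem:upper}
Assume \emph{(M)}, and take $\eps,\phi$ as in Lemma~\ref{lem:key}. For each sufficiently small $\gamma\ge0$, the function $\phi_\gamma(x)=x^{-\gamma}\phi(x)$ satisfies, for large $x$,
\[
|W(x)\cA_x\phi_\gamma(x)-\phi_\gamma(x)|\le2\eps\phi_\gamma(x).
\]
\end{lemma}
\begin{proof}
For $y=ux$ we have
\[
0\le\phi(x+y)\big(x^{-\gamma}-(x+y)^{-\gamma}\big)\le C\gamma\phi_\gamma(x)\frac{\log(1+u)}{1+u}\le C\gamma\phi_\gamma(x)(u\wedge1).
\]
So the integral in~\eqref{eq:product} is at most $C\gamma\phi_\gamma(x)/W(x)$, with $C$ independent of $\gamma$. By~\eqref{eq:compare},
\[
|\cA_x\phi_\gamma(x)-\cA\phi_\gamma(x)|\le C\frac{\phi_\gamma(x)}{W(x)}\int_0^\infty\frac{|m_x(ux)-m(ux)|}{m(x)}\,\frac{\mathrm du}{(1+u)^3}.
\]
The first fraction under the integral is at most $3(1+u)$, and tends to $0$ for each $u$ by (M). Dominated convergence completes the proof.
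\end{proof}

\subsection{Lyapunov functions at the lower threshold}

Let $\eps\in(0,1]$, and let $\chi$ be a smooth probability density supported in $[1,1+\eps]$. For admissible $w$, set
\[
\hat w(x)=\int w(rx)\chi(r)\ud r\quad(x\ge0),\qquad\hat w(x)=0\quad(x<0).
\]
If $w(2x)\le C_0w(x)$ for all $x$, then $w\le\hat w\le C_0w$ and $x|\hat w'(x)|+x^2|\hat w''(x)|\le C\hat w(x)$ on $(0,\infty)$. Here $C$ depends only on $C_0$ and $\chi$.

\begin{lemma}\label{lem:lower}
For $x>0$ the following hold.
\begin{enumerate}[(i)]
\item We have $1\le\cB\hat W(x)\le1+72\eps$.
\item We have $\cB\hat w(x)\le C_1\hat w(x)/W(x)$, where $C_1$ depends only on $C_0$ and $\chi$.
\item If \emph{(M)} holds and $I_+(w)<\infty$, then $f(x)=\int_0^x\hat w$ satisfies
\[
Df(x)=\mu(x)\hat w(x)+\cB\hat w(x)+o(1),\qquad x\to\infty.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $r\in[1,1+\eps]$ and $z=rx$. By Fubini's theorem and the renewal identity~\eqref{eq:renewal},
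\[
\cB[W(r\,\cdot)](x)-1=\int_{[0,z]}\Big(H\Big(\frac{z-y}r\Big)-H(z-y)\Big)W(\mathrm dy)\ge0.
\]
The part $y\le z/2$ is at most $\eps zT(z/4)W(z)\le64\eps$. For $y>z/2$ we have $W'(y)\le4W(z)/z$. Also $\int_0^{z/2}(H(t/r)-H(t))\ud t\le\eps m(z)$, so this part is at most $8\eps$. Now average over $r$.

(ii) We have
\[
\cB\hat w(x)=\int_{[0,x]}H(x-z)\hat w(\mathrm dz)\le\hat w(x)H(x/2)+m(x)\sup_{[x/2,x]}\hat w',
\]
and~\eqref{eq:Wfacts} applies.

(iii) Integration by parts gives
\[
\cB_x\hat w(x)=\int_{[0,x/2]}H_x(x-z)\hat w(\mathrm dz)+\hat w'(x/2)m_x(x/2)+\int_0^{x/2}\hat w''(x-y)m_x(y)\ud y,
\]
and similarly for $\cB$. The functions $q_x(u)=(m_x(ux)-m(ux))/m(x)$ tend to $0$ boundedly on $(0,1]$. Their derivatives are uniformly bounded and uniformly Lipschitz on $[\frac12,1]$. By the Arzel\`a--Ascoli theorem, $q_x'\to0$ uniformly there; that is, $\sup_{[x/2,x]}|H_x-H|=o(m(x)/x)$. It follows that
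\[
\cB_x\hat w(x)-\cB\hat w(x)=o(\hat w(x)/W(x))=o(1).
\]
Fix $u\in(0,\frac12]$. For $y\le ux$ we have $|\Delta_y\hat w(x)|\le C\hat w(x)y^2/x^2$. For $y>ux$ we have $|\Delta_y\hat w(x)|\le2\hat w(x+y)\le C_uw(y)$. By~\eqref{eq:small}, the last integral in~\eqref{eq:down} has absolute value at most $Cu+C_u\int_{ux}^\infty wT_+$. Let $x\to\infty$ and then $u\to0$.
\end{proof}

\subsection{Lyapunov functions in the critical regime}

In this subsection we assume (F) and take $\bmu$ as in Section~\ref{sec:exact}. There is $\kappa\in(0,1)$ with $xH(x)\le(1-\kappa)m(x)$ for all $x\ge1$. Consequently, for $1\le x\le y$,
\begin{equation}\label{eq:F}
\int_0^xzT(z)\ud z\ge\kappa m(x),\qquad\frac{m(y)}{m(x)}\le\Big(\frac yx\Big)^{1-\kappa},\qquad\frac{W(x)}{W(y)}\le2\Big(\frac xy\Big)^\kappa.
\end{equation}

Since $W(0)=1/H(0)$, we can choose $t_0>0$ with $\bmu(x_*)W(t_0)<1$. Equation~\eqref{eq:volterra} is then solved by contraction on successive intervals of length $t_0$. The contractions preserve order, so $k$ may be compared with subsolutions and supersolutions. Also $k(x)\ge\bmu(x)(W(x)-W(x-x_*))$ for $x>x_*$, so $k$ is bounded away from $0$ on compact sets.

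\begin{lemma}\label{lem:psi}
There is a positive, non-increasing $\psi$ on $[x_*,\infty)$ such that $\cA\psi=\bmu\psi$, $\psi(2x)\ge c\psi(x)$, $\psi\asymp1/K$, and
\begin{equation}\label{eq:holder}
0\le1-\psi(x+t)/\psi(x)\le C(t/x)^\kappa,\qquad1\le t\le x.
\end{equation}
\end{lemma}
\begin{proof}
For $R>x_*$ set
\[
\psi_R(x)=\Exp\prod_{n\ge0:\ x+S_n\le R}\big(1-\bmu(x+S_n)/H(0)\big)^{-1}.
\]
This is finite, because $\Pr[S_n\le R]$ decays faster than any exponential in $n$. It is non-increasing, and conditioning on $S_1$ gives $\cA\psi_R=\bmu\psi_R$ on $[x_*,R]$. By Helly's theorem and bounded convergence, a subsequential pointwise limit $\psi$ of $\psi_R/\psi_R(x_*)$ satisfies $\cA\psi=\bmu\psi$ and $\psi(x_*)=1$. By~\eqref{eq:dynkin},
\[
\psi(x+t)\ge(1-\bmu(x)W(t))\psi(x).
\]
Taking $t=t_0$ shows that $\psi>0$. Since $\bmu W$ is bounded, \eqref{eq:F} gives~\eqref{eq:holder}. Iterating~\eqref{eq:holder} with $t/x$ small gives $\psi(2x)\ge c\psi(x)$.

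Extend $k$ by zero to $(-\infty,0)$, and put $\bar k(x)=\int k(x-y)W(\mathrm dy)$. Then $\cB\bar k=k$, and $k=\bmu\bar k$ on $(x_*,\infty)$. For $R>x_*$ define
\[
J(R)=\int_0^R\bar k(x)\int_R^\infty T(z-x)\psi(z)\ud z\ud x\in(0,\infty).
\]
Fubini's theorem gives $J(R')-J(R)=\int_R^{R'}(\psi\,\cB\bar k-\bar k\,\cA\psi)=0$, so $J$ is constant. By~\eqref{eq:renewal}, $\int_0^R\bar k(x)H(R-x)\ud x=K(R)$. Also $\int_0^R\bar k\le W(R)K(R)$. Restricting to $z\le(L+1)R$ for the lower bound, we find
\[
\psi((L+1)R)\,K(R)\,\big(1-W(R)H(LR)\big)\le J\le\psi(R)K(R).
\]
For a large fixed $L$ we have $W(R)H(LR)\le W(R)/W(LR)\le\frac12$. Hence $\psi K\asymp1$.
\end{proof}

\begin{lemma}\label{lem:critical}
Assume also \emph{(M$^+$)}. There are $\gamma\in(0,\delta)$ and bounded functions $g_\pm\ge0$ on $\R$, vanishing on $(-\infty,0)$, such that $g_\pm\sim\psi$ and, for large $x$,
\[
\pm\Big(\cA_xg_\pm(x)+\int_0^{x/2}\Delta_yg_\pm(x)T_x^-(y)\ud y-\bmu(x)g_\pm(x)\Big)\ge cx^{-\gamma}\frac{\psi(x)}{W(x)}.
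\]
\end{lemma}
\begin{proof}
Let $\beta=\min(\delta/8,\kappa/4)$ and $\gamma=\kappa\beta/2$. Put $h=\bmu\psi$. Iterating $\psi=h/H(0)+\Exp\psi(\cdot+S_1)$ gives $\psi=\psi(\infty)+\cG h$. The function $h$ is non-increasing, and it satisfies~\eqref{eq:holder} because $x^N\bmu(x)$ is non-decreasing. Take a smooth probability density $\chi$ supported in $[1,2]$, and define, for large $x$,
\[
\tilde h(x)=\int h(x+ux^{1-\beta})\chi(u)\ud u,\qquad\tilde\psi=\psi(\infty)+\cG\tilde h.
\]
Then $\tilde h=h(1+O(x^{-\kappa\beta}))$. Moving the derivatives onto $\chi$ gives $|\tilde h^{(j)}|\le Cx^{j(\beta-1)}h$ for $j=1,2$. Applying $\cG$, we obtain
\[
\tilde\psi=\psi(1+O(x^{-\kappa\beta})),\qquad|\tilde\psi^{(j)}|\le Cx^{j(\beta-1)}\psi,\qquad\cA\tilde\psi=\tilde h=\bmu\tilde\psi+O(x^{-\kappa\beta}\psi/W).
\]
Let $g_\pm=(1\pm x^{-\gamma})\tilde\psi$ above a large fixed level, and $g_\pm=0$ below it. By~\eqref{eq:F}, the integral in~\eqref{eq:product} for $g=\tilde\psi$ is at least
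\[
c\psi(x)x^{-1-\gamma}\int_0^xyT(y)\ud y\ge cx^{-\gamma}\psi(x)/W(x).
\]
Hence $\pm(\cA g_\pm-\bmu g_\pm)\ge cx^{-\gamma}\psi/W$ for large $x$.

Two errors remain. For $y\le\sqrt x$ we have $|m_x(y)-m(y)|\le3m(x)$. For $y>\sqrt x$, (M$^+$) and~\eqref{eq:F} bound this difference by $Cx^{-\delta/2}m(x)(1+y/x)^{1-\kappa}$. Since $|g_\pm''|\le Cx^{2\beta-2}\psi$ and $2\beta<\kappa$, formula~\eqref{eq:compare} gives
\[
|\cA_xg_\pm(x)-\cA g_\pm(x)|\le Cx^{2\beta-\delta/2}\psi(x)/W(x).
\]
Next, $y^2T_-(y)\le Cy^{-\delta}m(y)$ for $y\ge1$, so
\[
\int_0^{x/2}|\Delta_yg_\pm(x)|T_x^-(y)\ud y\le Cx^{2\beta-2}\psi(x)\int_0^xy^2T_-(y)\ud y\le Cx^{2\beta-\delta}\frac{\psi(x)}{W(x)}.
\]
Both errors are negligible, since $2\beta-\delta/2\le-\delta/4<-\gamma$.
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

\subsection{General tails}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) If $I_-(W)=\infty$, apply Lemma~\ref{lem:jumps}(i) with $v=W$. Otherwise, choose $\eps>0$ with $\mu W\le1-3\eps$ for large $x$, and take $\phi$ from Lemma~\ref{lem:key}. Let $g=\phi\1_{[1,\infty)}$ and $f(x)=\int_0^xg$, so that $f\to\infty$. By convexity, $\Delta_yg(x)\ge0$ for $y\le x-1$, and always $\Delta_yg(x)\ge-2\phi(x)$. By~\eqref{eq:up} and Lemma~\ref{lem:upper},
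\[
Df(x)\le\frac{\phi(x)}{W(x)}\Big(-\eps+4\int_{x-1}^\infty WT_-\Big)<0
\]
for large $x$. Lemma~\ref{lem:criteria}(i) gives recurrence.

(ii) The recurrence claim is Lemma~\ref{lem:jumps}(i). For both transience claims we may suppose that $\mu\ge1/v$ for large $x$, where $v$ is admissible and $I_-(v)<\infty$. (For the first claim take $v=W$.) Choose $\eps>0$ with $\mu W\ge1+3\eps$ for large $x$. Take $\gamma>0$ from Lemma~\ref{lem:upper}, and let $F(x)=\int_x^\infty\phi_\gamma\asymp x^{-\gamma}$.

For fixed $x$, apply~\eqref{eq:up} to $g=\phi_\gamma\1_{[x/2,\infty)}$. For $y>x/2$ we have $\Delta_yg(x)\le0$. So~\eqref{eq:small} gives, for any $u\in(0,\frac12)$,
\[
\int_0^\infty\Delta_yg(x)T_x^-(y)\ud y\le C\phi_\gamma(x)\Big(\frac u{W(x)}+xT_-(ux)\Big)\le(Cu+o(1))\mu(x)\phi_\gamma(x).
\]
Here we used $xv(x)T_-(ux)\le C_u\int_{ux/2}^{ux}vT_-\to0$. Taking $u$ small and using Lemma~\ref{lem:upper}, we get, for large $x$,
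\begin{equation}\label{eq:super}
F(x)-\Exp_x[F(\xi_1);\xi_1\ge x/2]\ge F(x)-\Exp_xF(\xi_1\vee\tfrac x2)\ge c\mu(x)\phi_\gamma(x)\ge\frac{cF(x)}{xv(x)}.
\end{equation}

Let $\zeta=\min\{n\ge1:\xi_n<\xi_{n-1}/2\}$, and let $a$ be large. By~\eqref{eq:super}, $F(\xi_n)$ is a supermartingale when it is set to $0$ from time $\zeta$ on and stopped at $\tau_a$. So $\Pr_x[\tau_a<\zeta]\le F(x)/F(a)$. For $r\ge a$, sum~\eqref{eq:super} from the first visit to $[r,2r)$. This shows that the mean number of visits to $[r,2r)$ before $\tau_a\wedge\zeta$ is at most $Crv(r)$, with $C$ independent of $a$, $r$ and $x$. Summing over $r=2^ja$, $j\ge0$, gives
\[
\Pr_x[\zeta\le\tau_a,\ \zeta<\infty]\le\Exp_x\sum_{n<\tau_a\wedge\zeta}T_-(\xi_n/2)\le C\int_{a/4}^\infty vT_-.
\]
Thus $\limsup_x\Pr_x[\tau_a<\infty]\to0$ as $a\to\infty$, and Lemma~\ref{lem:criteria}(iv) gives transience.

(iii) Lemma~\ref{lem:jumps}(ii) applies with $v=W$. It settles the case $I_+(W)=\infty$, and in any case it gives $\Exp_x\tau_a\ge cxW(x)$. If $I_+(W)<\infty$, take $f(x)=\int_0^x\hat W\le2xW(x)$. Since $W\le\hat W\le(1+\eps)^2W$, Lemma~\ref{lem:lower}(i) and (iii) show that $\liminf Df(x)>0$ when $\eps$ is small. Lemma~\ref{lem:criteria}(iii) applies.

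(iv) The null recurrence claim follows from part (i) and Lemma~\ref{lem:jumps}(ii). For the other two claims we may suppose that $-\mu\ge1/v$ for large $x$, where $v$ is admissible and $I_+(v)<\infty$. Choose $\eps\in(0,\frac12)$ with $\mu W\le-1-74\eps$ for large $x$, and put $u=\eps/32$. Take
\[
w=\min(W,Lv),\qquad L\ge1.
\]
The constant $C_0$ for $w$ can be chosen independently of $L$, and hence so can the constant $C_1$ of Lemma~\ref{lem:lower}(ii). Choose $L$ so that $4C_1v(x)\le Lv(ux)$ for all $x$. Let $x$ be large, and consider two cases.

If $W(x)\ge2C_1v(x)$, then $\cB\hat w(x)\le\frac12|\mu(x)|\hat w(x)$. Since $|\mu|w\ge1$, we get $\mu(x)\hat w(x)+\cB\hat w(x)\le-\frac12$.

If $W(x)<2C_1v(x)$, then $W(2x)\le Lv(ux)$. So $w=W$ on $[ux,2x]$, and $\hat w=\hat W$ on $[ux,x]$. Hence
\[
\cB\hat w(x)\le\cB\hat W(x)+ux\hat W(x)T(x/2)\le1+72\eps+32u=1+73\eps,
\]
and $\mu(x)\hat w(x)+\cB\hat w(x)\le-\eps$.

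Since $I_+(w)<\infty$, Lemma~\ref{lem:lower}(iii) gives $Df\le-\eps/2$ for large $x$. Lemma~\ref{lem:criteria}(ii) gives positive recurrence.
\end{proof}

\subsection{Perturbed random walks}

Part (i) below uses the duality between absorption and reflection, obtained by reading the steps backwards; see Siegmund~\cite{sieg} and Asmussen and Sigman~\cite{as}.

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
Write $U=U_+$, extended by zero to $(-\infty,0)$, and write $\ell=\ell_-$. Then $U\ge1$ on $\RP$, $U(\infty)=\infty$, and $0\le U(y)-U(y-r)\le U(r)$. Put
\[
V(y)=\int_{-\infty}^yU,\qquad V_r(y)=\int_{y-r}^yU.
\]
Each $V_r$ is Lipschitz, $0\le V_r'\le U$, and $V_r\uparrow V$ as $r\to\infty$.

Let $G$ be the law of the first strict ascending ladder height, and $G'$ the law of $-Z_-$. The Wiener--Hopf factorization~\cite[\S XII.3]{feller} states that $\eta$ has law $G+G'-G*G'$. The bounded function $g=U-U(\cdot-r)$ satisfies $g-G*g=\1_{[0,r)}$. Hence
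\[
\Exp g(y-\eta)-g(y)=\Pr[0\le y+Z_-<r]-\1_{[0,r)}(y).
\]
Integrating, and then letting $r\to\infty$, we get, for $y\ge0$,
\begin{equation}\label{eq:WH}
\Exp V_r(y-\eta)=V_r(y)+e_r(y),\qquad\Exp V(y-\eta)=V(y)+\ell,
\end{equation}
where $e_r(y)=\Exp[Z_-\wedge(r-y)_+]\uparrow\ell$.

(ii) Changing the sign of $\eta$, we may take $\xi_{n+1}=(\xi_n+\mu(\xi_n)-\eta_{n+1})_+$, with $U,\ell$ in place of $U_-,\ell_+$. If $\mu\le-b/U$ and $b>\ell$, then
\[
DV(x)\le\ell-bU(x-b)/U(x)\to\ell-b<0,
\]
and Lemma~\ref{lem:criteria}(ii) applies. If $\mu\ge-b/U$ above $a\ge b$, then $DV_r(x)\ge e_r(x+\mu(x))-b$ for $x>a$. Suppose that $\Exp_x\tau_a<\infty$ for some $x>a$. Since $V_r$ is Lipschitz, optional stopping is valid, and
\[
V(a)\ge V_r(x)+\Exp_x\sum_{n<\tau_a}\big(e_r(\xi_n+\mu(\xi_n))-b\big)\to V(x)+(\ell-b)\Exp_x\tau_a
\]
as $r\to\infty$. This is impossible if $b\le\ell$.

(i) For a parameter $s\ge0$, define a chain by $z_0=0$ and $z_n=\Phi(z_{n-1},\eta_n)$, where
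\[
\Phi(z,\eta)=\big(w-b/U(w+s)\big)_+,\qquad w=(z-\eta)_+.
\]
Let $\varrho=\min\{n\ge1:z_n=0\}$. We have $\Phi(z,\eta)\le(z-\eta)_+$. So from any bounded set, this chain is at $0$ after a fixed number of steps with probability bounded below. Also, for $r\le\infty$, with $V_\infty=V$,
\begin{equation}\label{eq:loss}
0\le V_r(w)-V_r(\Phi(z,\eta))\le b\1_{\{w>0\}}.
\end{equation}

Suppose first that $\mu\le b/U$ above $a\ge b$, and that $b\le\ell$. Take $s=0$. If $x>a$ and $x+\mu(x)+\eta\ge z+b$, then $x\ge w$. Hence $\mu(x)\le b/U(w)$, and so $x\ge\Phi(z,\eta)+b$. Applying this to $\eta_n,\ldots,\eta_1$ in turn gives
\[
\Pr_x[\tau_a>n]\le\Pr[z_n\le x].
\]
If $\Pr_x[\tau_a=\infty]>0$, it follows that $\liminf_n\Pr[z_n=0]>0$, and hence $\Exp\varrho<\infty$. Apply optional stopping to $V_r(z_n)$ at $\varrho$, using~\eqref{eq:WH} and~\eqref{eq:loss}. On the first step $w=0$ whenever $\eta_1\ge0$, so
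\[
0\ge\Exp\sum_{n<\varrho}(e_r(z_n)-b)+b\Pr[\eta\ge0]\to(\ell-b)\Exp\varrho+b\Pr[\eta\ge0]>0.
\]
This contradiction proves recurrence.

Now suppose that $\mu\ge b/U$ on $[a,\infty)$, and that $b>\ell$. Take $s=a$. If $x\ge\Phi(z,\eta)+a$, then either $x\ge w+a$ or $\mu(x)\ge b/U(w+a)$. In both cases $x+\mu(x)+\eta\ge z+a$. Reversing the steps as before gives
\[
\Pr_x\Big[\min_{j\le n}\xi_j\ge a\Big]\ge\Pr[z_n\le x-a].
\]
For $r=\infty$, the difference in~\eqref{eq:loss} tends to $b$ as $w\to\infty$. So $\Exp V(\Phi(z,\eta))-V(z)$ is at most $\ell$, and tends to $\ell-b<0$ as $z\to\infty$. By Foster's criterion and the accessibility of $0$ from bounded sets, $\Exp\varrho<\infty$. Decomposing at the last visit to $0$ gives
\[
\sup_n\Pr[z_n>y]\le\Exp\sum_{j<\varrho}\1_{\{z_j>y\}}\to0,\qquad y\to\infty.
\]
Thus $\Pr_x[\inf_j\xi_j\ge a]\to1$ as $x\to\infty$, for every large $a$. Lemma~\ref{lem:criteria}(iv) gives transience.
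\end{proof}

\subsection{The critical regime}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $g_\pm$ from Lemma~\ref{lem:critical}, and let $f_\pm(x)=\int_0^xg_\pm$. By Lemma~\ref{lem:psi}, $g_\pm\asymp1/K$. In~\eqref{eq:up}, replacing $\mu$ by $\bmu$ costs at most $O(x^{-\delta}\psi/W)$ in the relevant direction. It remains to bound the part $y>x/2$ of the integral.

In case (i), $\Delta_yg_+(x)\ge-2g_+(x)$, and $\int_{x/2}^\infty T_-=O(x^{-\delta}/W(x))$ by (M$^+$). Hence $Df_+\le0$ for large $x$. Since $f_+\to\infty$, the chain is recurrent.

In case (ii), $g_-$ is integrable, so~\eqref{eq:extra} gives
\[
\int_{x/2}^\infty\Delta_yg_-(x)T_x^-(y)\ud y\le T_-(x/2)\int_\R g_-=O\big(x^{-\delta}\psi(x)/W(x)\big).
\]
Hence $Df_-\ge0$ for large $x$. Since $f_-$ is bounded, the chain is transient.

For the last assertion, $K\asymp1/\psi$ grows at most polynomially, which deals with rapidly decaying $T_-$. By~\eqref{eq:F}, and since $W$ is continuous and strictly increasing, there is $u\in(0,1)$ with
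\begin{equation}\label{eq:moves}
\inf_{x\ge1}\Pr[Y_x\le(1-u)x]=\inf_{x\ge1}\big(1-W(ux)/W(x)\big)>0.
\end{equation}
Equation~\eqref{eq:volterra} says that $k(x)=\bmu(x)W(x)\Exp k(Y_x)$. If $\limsup\bmu W\le1$, then by~\eqref{eq:moves} the function $(1+x)^{\delta/2}$ is a supersolution for large $x$. So $K(x)=O(x^{1+\delta/2})$, and~\eqref{eq:extra} holds with $\delta/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
(i) By log-concavity, $Y_x$ is stochastically non-decreasing in $x$, so $\Lambda$ is non-decreasing. By~\eqref{eq:moves}, the mean time taken to go from $2x$ to $[0,x\vee1]$ is bounded. For $x>1$ we have $\Lambda(x)=1+\Exp\Lambda(Y_x)$, that is,
\[
(W(x)-W(0))\Lambda(x)=W(x)+\int_0^x\Lambda(x-y)W'(y)\ud y.
\]
So $\Lambda$ is continuous on $(1,\infty)$. Besides monotonicity and continuity, we use only
\begin{equation}\label{eq:Lambda}
\Lambda=0\text{ on }[0,1],\qquad\Lambda(2x)-\Lambda(x)\le C,\qquad\Lambda(x)-\Exp\Lambda(Y_x)=1+O(1/\log x).
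\end{equation}

Fix $q\in(1,p)$ and $x_2>x_*$. Put $\nu_\pm(x)=\nu(x)\pm(\log x)^{-q}$ and $\Theta_\pm(x)=\int_{x_2}^{x\vee x_2}\nu_\pm\ud\Lambda$. Let $L=1+\log(x/Y_x)$. By~\eqref{eq:Ytail}, $\Pr[L>t]\le Ce^{-t}$, and by~\eqref{eq:Lambda}, $\Lambda(x)-\Lambda(Y_x)\le CL$. On $\{Y_x\ge\sqrt x\}$ we therefore have
\[
\Theta_\pm(x)-\Theta_\pm(Y_x)=\nu_\pm(x)(\Lambda(x)-\Lambda(Y_x))+O(L^2(\log x)^{-p}),
\]
and the left side is also $O(L(\log x)^{-p/2})$. The event $\{Y_x<\sqrt x\}$ has probability $O(x^{-1/2})$. On it the left side is uniformly $o(\log x)$, and $\Lambda(x)-\Lambda(Y_x)=O(\log x)$. Taylor's formula and~\eqref{eq:Lambda} now give
\[
(1+\nu(x))\Exp e^{\Theta_\pm(Y_x)-\Theta_\pm(x)}=1\mp(\log x)^{-q}+O((\log x)^{-p}).
\]
So, for large $x$, $e^{\Theta_+}$ is a supersolution of~\eqref{eq:volterra} and $e^{\Theta_-}$ is a subsolution. By comparison, $ce^{\Theta_-}\le k\le Ce^{\Theta_+}$.

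By~\eqref{eq:Lambda}, $\int_{x_2}^\infty(\log y)^{-q}\Lambda(\mathrm dy)<\infty$, so $k(x)\asymp\exp\int_{x_2}^x\nu\ud\Lambda$. The last function is slowly varying, so $K(x)\asymp x\exp\int_{x_2}^x\nu\ud\Lambda$. Theorem~\ref{thm:exact} completes the proof.

(ii) Take the reference tail of Lemma~\ref{lem:ML}. Then (F) and (M$^+$) hold, after decreasing $\delta$. The function $\bmu=(1+\nu)/W$ has $x\bmu'(x)/\bmu(x)\to1-\alpha$, so it meets the requirements of Section~\ref{sec:exact} when $x_*$ is large. Also $\mu=\bmu+O(x^{-\delta}/W)$. By~\eqref{eq:Y},
\[
\log x-\Exp\log(Y_x\vee1)=\frac{x^{\alpha-1}}{\Gamma(\alpha)+x^{\alpha-1}}\int_{1/x}^1\frac{1-(1-u)^{\alpha-1}}u\ud u=\lambda_\alpha+O(x^{1-\alpha}).
\]
So $\lambda_\alpha^{-1}\log(x\vee1)$ satisfies~\eqref{eq:Lambda}, and the proof of (i) applies with this function in place of $\Lambda$.
\end{proof}

\appendix

\section{Properties of the scale function}

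The facts in this appendix are classical. The bounds on $Wm$ are due to Erickson~\cite{erickson}.

\begin{lemma}\label{lem:W}
On $\RP$, the function $W$ is continuous, strictly increasing, unbounded and log-concave. It satisfies~\eqref{eq:Wfacts}, with $W'$ the right derivative, and
\begin{equation}\label{eq:renewal}
\int_{[0,x]}H(x-y)W(\mathrm dy)=1,\qquad x\ge0.
\end{equation}
\end{lemma}
\begin{proof}
Since $W$ is a multiple of the renewal function of a law with a density, it is continuous, unbounded and subadditive on $\RP$. Identity~\eqref{eq:renewal} says that $S_n$ crosses level $x$ exactly once. It gives $HW\le1$ and, on integration, $\int_0^xH(x-y)W(y)\ud y=x$. Using this at $x$ and at $2x$ gives $x\le W(x)m(x)\le2x$.

By~\eqref{eq:laplace}, $W$ is the scale function of the zero-mean spectrally negative L\'evy process with no Gaussian part and L\'evy tail $T$. The two-sided exit formula~\cite[Theorem~8.1]{kyp} states that this process, started from $0$, exceeds $t$ before going below $-x$ with probability $W(x)/W(x+t)$. That probability is non-decreasing in $x$, so $\log W$ is concave. Since $W$ is also unbounded, it is strictly increasing. Finally,
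\[
\frac{W'(x)}{W(x)}\le\frac2x\log\frac{W(x)}{W(x/2)}\le\frac2x.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ML}
For $\alpha\in(1,2)$ and $c>0$, there is a reference tail with
\[
H(y)=\frac{cy^{1-\alpha}}{\alpha-1}\big(1+O(y^{1-\alpha})\big),\qquad W(x)=\frac{\Gamma(\alpha)+x^{\alpha-1}}{c\pi|\cosec(\pi\alpha)|}.
\]
\end{lemma}
\begin{proof}
Let $\rho=\alpha-1$, and let $E_\rho$ be the Mittag-Leffler function. The function $E_\rho(-y^\rho)$ is completely monotone and equals $1$ at $0$. It has Laplace transform $\lambda^{\rho-1}/(1+\lambda^\rho)$, and it equals $y^{-\rho}/\Gamma(1-\rho)+O(y^{-2\rho})$ as $y\to\infty$; see~\cite[Chapter~3]{gkmr}. Take $H(y)=c|\Gamma(1-\alpha)|E_\rho(-y^\rho)$ and $T=-H'$. By~\eqref{eq:renewal}, the measure $W(\mathrm dy)$ has Laplace transform $(1+\lambda^{-\rho})/(c|\Gamma(1-\alpha)|)$. Inverting this and using $\Gamma(\alpha)\Gamma(1-\alpha)=\pi\cosec(\pi\alpha)$ gives the result.
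\end{proof}

\end{document}
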